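\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Weak convergence of artificial centering hit-and-run}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Artificial centering hit-and-run samples a convex set by moving parallel to the line that joins the running mean to a randomly chosen earlier sample. It was introduced by Kaufman and Smith in 1998 and is widely used for metabolic networks, but it is not a Markov chain and its convergence to the uniform distribution has remained open. This article proves convergence for every bounded convex set in every dimension, from any warm-up that spans the space. The empirical measure converges almost surely, a strong law of large numbers holds for bounded measurable functions, and the marginal distributions converge in total variation. The proof compares the process weakly with a chain whose adaptation is frozen, in affine coordinates that follow the samples. A strong law is also proved when directions are drawn from the warm-up points only.
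\end{abstract}

\section{Introduction}

Hit-and-run generates approximately uniform points in a convex set by choosing a line through the current point and moving to a uniform point of the resulting chord \citep{smith1984}. Any fixed distribution of directions that spans the space gives a convergent Markov chain \citep{brs1993}, but the speed depends on how well the directions suit the set. For isotropic directions, the mixing time is polynomial in the dimension and in the ratio of the circumradius to the inradius \citep{lv2006}, and this ratio can be enormous. \citet{ks1998} proposed to learn the directions during the run. Their \emph{artificial centering hit-and-run} (ACHR) takes each direction to be a randomly chosen earlier sample minus the mean of all samples so far.

ACHR and its variants became standard tools for sampling the flux polytopes of metabolic networks \citep{sp2009, mhm2014}. However, the rule was offered as a heuristic. The process is not Markov, and the lack of a guarantee that it converges to the uniform distribution is a recurring objection to its use \citep{dmp2015, chrr2017, fsa2020}. We know of no convergence proof for any convex set of dimension at least two.

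The general theory of adaptive Markov chain Monte Carlo does not settle the question. Its classical form requires successive kernels to be close in total variation \citep{rr2007, fmp2011}, while successive ACHR kernels can be almost mutually singular at arbitrarily late times. \citet{br2024} showed how to avoid this requirement: over a finite window, compare the adaptive process with one whose adaptation has stopped, and make the comparison in a distance that metrizes weak convergence. Their theorem still needs a containment condition, which says that the frozen kernels mix in a time that is bounded in probability. More recent results assume a simultaneous Wasserstein contraction \citep{hr2026}, or that the state and parameter remain in compact sets with high probability \citep{chotard2026}. For ACHR such stability is the main difficulty. The samples might gather near a hyperplane or a corner, and then generate only directions that keep them there. \citet{vihola2011} studied the analogous danger for the adaptive Metropolis algorithm.

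The main result of this article is that ACHR converges to the uniform distribution, with no assumption on the set beyond boundedness and convexity and with no change to the algorithm. We use the weak finite-window comparison of \citet{br2024} in two ways. In fixed coordinates it identifies the limit. In coordinates that magnify a collapsing cloud of samples, it shows that the cloud must expand, and this replaces containment. Section~\ref{section:process} defines the process, Section~\ref{section:geometry} collects the geometric tools, and Section~\ref{section:examples} illustrates the obstacles. Section~\ref{section:main} proves weak convergence. Section~\ref{section:lln} strengthens it to a strong law for bounded measurable functions and to convergence in total variation.

Some implementations draw the earlier sample from the warm-up points only, while continuing to update the mean. Section~\ref{section:warmup} proves a strong law for this variant by an entropy argument, using the cold-start theorem of \citet{nrs2023}. Section~\ref{section:conclusion} describes what the results leave open.

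\section{Background: artificial centering hit-and-run}
\label{section:process}

Let $d \ge 2$, let $K \subset \R^d$ be bounded, open and convex, and let $\pi$ be the uniform distribution on $K$. A polytope defined partly by equalities is covered by working in its affine hull. We write $\mu(f) = \int f d\mu$, and $|\cdot|$ and $|\cdot|_1$ for the Euclidean and $\ell^1$ norms. The $L^1$-Wasserstein distance $\W$ metrizes weak convergence of probability measures on the closure $\bar K$.

For $x \in K$ and $\theta \ne 0$, let $\P_\theta(x, \cdot)$ be the uniform distribution on the chord $K \cap (x + \R\theta)$. If a probability measure $\mu$ on $\bar K$ has mean $m$ and $\mu(\{m\}) = 0$, define the \emph{frozen kernel}
\[
\P_\mu(x, \cdot) = \int \P_{z - m}(x, \cdot) \, \mu(dz).
\]

Fix warm-up points $X_1, \ldots, X_{n_0} \in K$ whose affine hull is $\R^d$. This condition is necessary, since the process never leaves that hull. It holds almost surely for the warm-up of \citet{ks1998}, which consists of at least $d$ isotropic hit-and-run steps. For $n \ge n_0$, put
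\[
\mu_n = \frac1n \sum_{j=1}^n \delta_{X_j}, \qquad M_n = \frac1n \sum_{j=1}^n X_j.
\]
The \emph{ACHR process} draws $I_n$ uniformly from $\{j \le n : X_j \ne M_n\}$ and then draws
\[
X_{n+1} \sim \P_{X_{I_n} - M_n}(X_n, \cdot).
\]
Let $\H_n$ be the history before $I_n$ is drawn.

Each new point has no atoms given the past. Hence, almost surely, $X_j \ne M_n$ for all $n > n_0$ and $j \le n$. After increasing $n_0$ by one, we may therefore assume that $I_n$ is uniform on $\{1, \ldots, n\}$, so that $X_{n+1}$ has conditional law $\P_{\mu_n}(X_n, \cdot)$. An \emph{archive} is a finite sequence in $K$ that affinely spans $\R^d$ and does not contain its mean. The process can be restarted from any archive, and it commutes with invertible affine maps.

We use one consequence of the martingale strong law repeatedly \citep[Sections 12.14--12.15]{williams1991}. If $(\xi_k)$ is nonnegative, uniformly bounded and adapted to $(\mathcal G_k)$, and $S_k = \sum_{l \le k} \E[\xi_l \mid \mathcal G_{l-1}]$, then almost surely
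\begin{equation}
\sum_{l \le k} \xi_l = (1 + o(1)) S_k + O(1).
\label{eq:martingale}
\end{equation}

\section{Background: local norms and frozen chains}
\label{section:geometry}

For $z \in K$, let $B_z = (K - z) \cap (z - K)$. This is the region of \citet{macbeath1952}, translated to the origin. It is the open unit ball of a norm $\norm{\cdot}_z$. By convexity,
\begin{equation}
\lambda B_z \subseteq B_{\lambda z + (1 - \lambda) y} \qquad \text{for } y \in K, \ \lambda \in (0, 1].
\label{eq:nested}
\end{equation}
The following coordinates make every distribution on $K$ tight around its mean, however close that mean is to the boundary.

\begin{lemma}
\label{lemma:coordinates}
For each $z \in K$ there are linear functionals $\ell_1, \ldots, \ell_d$ such that $\ell_k(y - z) \ge -1$ for all $y \in K$ and $\norm{v}_z \le \sum_k |\ell_k(v)|$ for all $v$. If $\mu$ is a probability measure on $K$ with mean $z$, then $\int |\ell_k(y - z)| \mu(dy) \le 2$.
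\end{lemma}

\begin{proof}
The linear functionals with $\ell(y - z) \ge -1$ on $K$ form a compact set with nonempty interior. Choose $d$ of them with the largest absolute determinant. By Cramer's rule, any other is a combination of these with coefficients in $[-1, 1]$. So if $\sum_k |\ell_k(v)| < 1$, then $|\ell(v)| < 1$ for all of them, and $z \pm v \in K$ by separation. Finally, $\ell_k(y - z)$ has mean zero and its negative part is at most $1$.
\end{proof}

We call $u_k = \ell_k(y - z)$ the \emph{local coordinates} at $z$. Next are three facts about a single step.

\begin{lemma}
\label{lemma:ch}
Let $x \in K$, $\theta \ne 0$ and $Y \sim \P_\theta(x, \cdot)$.
\begin{enumerate}
\item[(a)] If $a$ is affine and its range on the chord has length $h$, then each of the events $\{|a(Y)| \ge h/4\}$ and $\{|a(Y)| \ge |a(x)|/5\}$ has probability at least $1/2$.
\item[(b)] For $y \in K$ and $r \in (0, 1)$, $\Prob(Y \in y + rB_y) \le r/(1 - r)$.
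\item[(c)] If $\theta = z - m$ with $m \in K$ and $\norm{x - z}_m \le 1/8$, then
$\Prob\left(Y \in \tfrac{7}{16} m + \tfrac{9}{16} K\right) \ge 1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the first bound holds because $a(Y)$ is uniform on its range. It implies the second if $h \ge 4|a(x)|/5$, and otherwise $|a| \ge |a(x)|/5$ on the whole chord. In (b), measure lengths with $\norm{\cdot}_y$. A chord that meets $y + rB_y$ has length at least $2(1 - r)$, and at most $2r$ of it lies in that set. In (c), the chord contains $y = m + (x - z) \in \frac78 m + \frac18 \bar K$. With probability $1/2$, $Y$ is the midpoint of $y$ and another point of the chord.
\end{proof}

Magnified copies of $K$ can have unbounded limits. An open convex set $D \ni 0$ has the gauge $p(u) = \inf\{s > 0 : u \in sD\}$, and $D = \{p < 1\}$. A ray in direction $v$ from a point of $D$ stays in $D$ if and only if $p(v) = 0$. We write $D_i \to D$ if the gauges converge pointwise. By convexity they then converge locally uniformly.

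Let $\nu$ be a probability measure on $\R^d$ with $\nu(\{0\}) = 0$. The \emph{frozen chain} $(Y_k)$ in $D$ with direction law $\nu$ draws $\theta \sim \nu$ and moves to a uniform point of the chord in direction $\theta$. If that chord is unbounded, the chain moves to an absorbing point $\infty$, with $|\infty|_1 = \infty$. For bounded $D$, the next lemma is essentially due to \citet{brs1993}.

\begin{lemma}
\label{lemma:frozen}
Let $H$ be the linear span of the support of $\nu$, let $Y_0 = x \in D$, and let $\Sigma = D \cap (x + H)$. Suppose $\nu$-almost every direction has bounded chords. Then for every bounded Borel set $B$,
\[
\lim_{k \to \infty} \Prob(Y_k \in B) = \frac{\vol_H(B \cap \Sigma)}{\vol_H(\Sigma)},
\]
where $\vol_H$ is Lebesgue measure on $x + H$. The limit is zero if $\Sigma$ is unbounded.
\end{lemma}

\begin{proof}
On $L^2(\Sigma)$, the step in direction $\theta$ is the orthogonal projection onto functions that are constant on the corresponding chords. The transition operator is an average of these projections. It is therefore a positive semidefinite contraction, and its powers converge strongly to the projection onto its fixed space. A fixed function is fixed by $\nu$-almost every projection. Its distributional derivatives then vanish along a basis of $H$, so it is constant, and it is zero if $\Sigma$ has infinite volume.

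This proves the claim when $Y_0$ has a density in $L^2$, and by approximation when it has any density. Starting from $x$, the directions used in the first $k$ steps span $H$ with probability tending to one. On that event $Y_k$ has a density on $\Sigma$, because the step lengths have a joint density given the directions.
\end{proof}

\section{Motivating examples}
\label{section:examples}

The first example shows why the comparison with a frozen chain must be weak.

\begin{example}
(Adaptation does not diminish in total variation)
The measure $\P_{\mu_n}(x, \cdot)$ lives on at most $n$ lines through $x$, and any movement of the mean turns these lines. Suppose $M_{n+1}$ avoids the finitely many lines $X_j + \R(X_k - M_n)$ with $j, k \le n$. Then $\P_{\mu_{n+1}}(x, \cdot)$ puts mass at least $n/(n+1)$ on lines that $\P_{\mu_n}(x, \cdot)$ does not charge. This holds for every $x$, however large $n$ is.
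\end{example}

The second example shows that weak containment does not follow from a uniform property of the kernels.

\begin{example}
(Flat archives and corners)
Let $K = (-1, 1)^2$ and let $\mu$ be uniform on the four points $(\pm 1/2, \pm\e)$. A step of $\P_\mu$ changes the second coordinate by at most $4\e$, so the mixing time is unbounded as $\e \to 0$. At $\e = 0$ the kernel is reducible.

A well-spread archive can also mix slowly. Let $K = (0, 1)^2$ and let the directions be $\pm(1, -2)$ and $\pm(2, -1)$. Each step at most doubles the sum of the coordinates, so leaving the corner from $(s, s)$ takes at least of order $\log(1/s)$ steps.
\end{example}

ACHR escapes corners because it records its own visits. If it lingers anywhere, it will select an earlier sample close to the current point, and Lemma~\ref{lemma:ch}(c) then sends it inward. Flat archives require a longer argument.

\section{Main results}
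\label{section:main}

\begin{theorem}
\label{theorem:weak}
Let $K \subset \R^d$ be bounded, open and convex, and suppose the warm-up points affinely span $\R^d$. Then the ACHR process satisfies
\[
\lim_{n \to \infty} \W(\mu_n, \pi) = 0 \quad \text{almost surely},
\]
and the law of $X_n$ converges weakly to $\pi$.
\end{theorem}

We prove Theorem~\ref{theorem:weak} through a sequence of lemmas. The first is the finite-window comparison, stated so that the domain may vary.

\begin{lemma}
\label{lemma:comparison}
Let $D_i \to D$ with each $D_i$ bounded. Consider archives in $D_i$ whose lengths $n_i$ tend to infinity, whose means tend to $0$, and whose last points tend to $x \in D$. Suppose their empirical measures converge weakly to $\nu$, with $\nu(\{0\}) = 0$. The ACHR processes started from these archives can be coupled with the frozen chain in $D$ with direction law $\nu$ and $Y_0 = x$ so that, for each $k \ge 1$,
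\[
X_{n_i + k} \to Y_k \quad \text{in probability on the event } \{Y_{k-1} \ne \infty\}.
\]
On the same event, the $k$th direction converges in probability to that of the frozen chain.
\end{lemma}

\begin{proof}
With probability tending to one, the first $k$ selected points belong to the initial archive. By Skorokhod's representation, we can couple them to converge to independent draws from $\nu$. We use the same uniform variables to choose positions along the chords.

Suppose the first $k - 1$ new points converge to points of $D$. Since $n_i \to \infty$, the running mean still tends to $0$, so the $k$th direction converges to a nonzero limit. Now if $y_i \to y \in D$ and $\theta_i \to \theta \ne 0$, the endpoints of $\{t : y_i + t\theta_i \in D_i\}$ converge in $[-\infty, \infty]$ to those of $\{t : y + t\theta \in D\}$. Indeed, the convex function $t \mapsto p(y + t\theta)$ is below $1$ on the latter interval and above $1$ outside its closure. The $k$th point therefore converges to $Y_k$, which is $\infty$ if the limiting interval is unbounded.
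\end{proof}

Directions could change quickly if many samples were very close to the mean. The next lemma excludes this in an affine-invariant way. Define
\[
\kappa_n = \sup_{z \in K, \ \e > 0} \left[ \mu_n(z + \e B_z) - 6\e \right].
\]

\begin{lemma}
\label{lemma:atoms}
Almost surely, $\kappa_n \to 0$.
\end{lemma}

\begin{proof}
Only $\e \le 1/6$ matters. Fix such an $\e$ and let $r = 2\e/(1 - \e)$. If $y \in z + \e B_z$, then $(1 - \e)B_z \subseteq B_y$, and so $z + \e B_z \subseteq y + rB_y$. By Lemma~\ref{lemma:ch}(b), each step after time $j$ lands in $X_j + rB_{X_j}$ with conditional probability at most $4\e$. By Azuma's inequality and the Borel--Cantelli lemma, almost surely for all large $n$ and all $j \le n$, at most $4\e n + n^{2/3}$ of the points $X_j, \ldots, X_n$ lie in this set. Taking $X_j$ to be the first sample in $z + \e B_z$ gives $\limsup_n \sup_z \mu_n(z + \e B_z) \le 4\e$. Apply this on finer and finer finite grids of values of $\e$, and use monotonicity in $\e$.
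\end{proof}

We measure the spread of the samples by the volumes of their simplices. Let $\Delta(x_0, \ldots, x_d) = |\det(x_1 - x_0, \ldots, x_d - x_0)|$, and put
\[
V(\mu) = \int \Delta \, d\mu^{\otimes(d+1)}, \qquad A_n = n^{d+1} V(\mu_n).
\]
The function $V$ is weakly continuous on $\bar K$, and it is positive exactly when the support of $\mu$ affinely spans $\R^d$. The sequence $A_n$ is positive and nondecreasing, and
\begin{equation}
\log A_n \le (d + 1) \log n + O(1).
\label{eq:budget}
\end{equation}

\begin{lemma}
\label{lemma:volume}
For $n' \ge n \ge n_0$ and every affine function $a \not\equiv 0$,
\[
\frac{A_{n'}}{A_n} \ge \frac{\sum_{j \le n'} |a(X_j)|}{\sum_{j \le n} |a(X_j)|}.
\]
\end{lemma}

\begin{proof}
Writing $x$ in barycentric coordinates gives
\[
|a(x)| \Delta(x_0, \ldots, x_d) \le \sum_{k=0}^d |a(x_k)| \Delta(x_0, \ldots, x_{k-1}, x, x_{k+1}, \ldots, x_d).
\]
Let $F(x) = \sum_{j_1, \ldots, j_d \le n} \Delta(x, X_{j_1}, \ldots, X_{j_d})$. Summing over all tuples from the first $n$ points gives $|a(x)| A_n \le (d + 1) F(x) \sum_{j \le n} |a(X_j)|$. Counting tuples with exactly one new index gives $A_{n'} \ge A_n + (d + 1) \sum_{n < j \le n'} F(X_j)$. Combine the two bounds.
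\end{proof}

Call a time $n$ \emph{central} if $X_n \in \frac14 M_n + \frac34 K$. Central times are frequent, whether or not the archive is degenerate.

\begin{lemma}
\label{lemma:central}
There is a constant $c_d > 0$ such that, almost surely,
\[
\liminf_{n \to \infty} \frac{1}{\log n} \sum_{j \le n, \ j \text{ central}} \frac1j \ge c_d.
\]
\end{lemma}

\begin{proof}
Let $q_j = \frac12 \mu_j(\{z : \norm{X_j - z}_{M_j} \le 1/8\})$. By Lemma~\ref{lemma:ch}(c), $X_{j+1} \in \frac{7}{16} M_j + \frac{9}{16} K$ with conditional probability at least $q_j$. Substituting $jM_j = (j + 1)M_{j+1} - X_{j+1}$ shows that on this event $X_{j+1} \in \alpha M_{j+1} + (1 - \alpha)K$, where $\alpha = 7(j + 1)/(16j + 7) \ge 1/4$. So $j + 1$ is central. By \eqref{eq:martingale}, it suffices to bound $\sum_j q_j/j$ from below.

Call a dyadic block $[n, 2n)$ tame if $A_{2n} \le 2^{2d+3} A_n$. By \eqref{eq:budget}, the tame blocks have lower density at least $1/2$ among all dyadic blocks. In a tame block, apply Lemma~\ref{lemma:volume} to the local coordinates at $M_n$. With Lemma~\ref{lemma:coordinates}, this gives
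\[
\sum_{j \le 2n} \norm{X_j - M_n}_{M_n} \le Rn/2, \qquad R = d \, 2^{2d+5}.
\]
Thus $\norm{X_j - M_n}_{M_n} \le R$ for at least $n/2$ times $j$ in the block.

Partition this ball into $J = J(d)$ cells of diameter at most $1/16$ in $\norm{\cdot}_{M_n}$. By \eqref{eq:nested}, $\norm{\cdot}_{M_j} \le 2\norm{\cdot}_{M_n}$ throughout the block. Hence $q_j \ge r/(4n)$ at the $r$th visit to any cell during the block. If the cells receive $k_1, \ldots, k_J$ visits, then
\[
\sum_{n \le j < 2n} \frac{q_j}{j} \ge \sum_{s=1}^J \frac{k_s^2}{16n^2} \ge \frac{1}{64J}.
\]
Summing over tame blocks completes the proof.
\end{proof}

The next lemma is the core of the argument. It shows that a degenerate archive grows in volume at an arbitrarily large multiple of the rate permitted by \eqref{eq:budget}. The spread in a thin direction may be carried by the bulk of the samples or by a few outliers. The random window length handles the second possibility.

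\begin{lemma}
\label{lemma:growth}
For every $b > 0$ there are $N_0 \ge 1$ and $\delta > 0$ with the following property. Start the process from an archive of length $n \ge N_0$ such that $n$ is central, $V(\mu_n) \le \delta$ and $\kappa_n \le \delta$. Then there are $N \in \{1, \ldots, N_0\}$ and $O \subseteq \{1, \ldots, n\}$ such that the window length $\sigma$, equal to $N$ if $I_n \in O$ and to $1$ otherwise, satisfies
\begin{equation}
\E\left[ N_0 \wedge \log\frac{A_{n + \sigma}}{A_n} \right] \ge \frac{b}{n} \, \E[\sigma].
\label{eq:growth}
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. For each $i$, take an archive for which the claim fails with $N_0 = i$ and $\delta = 1/i$. Write $n = n_i$ for its length, $\nu_i$ for its empirical measure and $x_i$ for its last point. Put $\Gamma = i \wedge \log(A_{n+\sigma}/A_n)$. We pass to subsequences freely, and all coordinates below have their origin at $M_n$. Thus $\nu_i$ has mean zero.

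\medskip
\noindent\emph{Step 1: the limiting chain cannot escape.}
Suppose that in some coordinates depending on $i$, the images $D_i$ of $K$ converge to a set $D$ with gauge $p$. Suppose also that $\int |u|_1 d\nu_i \le C$ and $\nu_i \to \nu$ weakly, with $\nu(\{0\}) = 0$. Let $H$ be the span of the support of $\nu$. We claim that
\begin{equation}
(x_i) \text{ is bounded} \qquad \text{and} \qquad H \cap \{p = 0\} = \{0\}.
\label{eq:noescape}
\end{equation}
Take $O = \{1, \ldots, n\}$, so that $\sigma = N$. Lemma~\ref{lemma:volume}, applied to each coordinate, gives
\[
\frac{A_{n+N}}{A_n} \ge 1 + \frac{1}{dCn} \sum_{k=1}^N |X_{n+k}|_1.
\]
If $|x_i| \to \infty$, then Lemma~\ref{lemma:ch}(a) gives $n\E\Gamma \to \infty$ for $N = 1$, so \eqref{eq:growth} holds for large $i$. We may therefore assume $x_i \to x$, and centrality gives $p(x) \le 3/4$. By Lemma~\ref{lemma:comparison} and Fatou's lemma,
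\[
\liminf_{i \to \infty} n\E\Gamma \ge \frac{1}{dC} \sum_{k=1}^N \E|Y_k|_1.
\]
If $H$ contains a nonzero $v$ with $p(v) = 0$, then $D \cap (x + H)$ is unbounded. Either $Y_1 = \infty$ with positive probability, or Lemma~\ref{lemma:frozen} gives $\E|Y_k|_1 \to \infty$. In both cases the right side exceeds $bN$ for some $N$, and again \eqref{eq:growth} holds for large $i$. This proves \eqref{eq:noescape}.

\medskip
\noindent\emph{Step 2: choice of a thin direction.}
Use the local coordinates at $M_n$. By Lemma~\ref{lemma:coordinates}, the gauges satisfy $\max_k(-u_k) \le p_i(u) \le |u|_1$, and $\int |u|_1 d\nu_i \le 2d$. We may therefore assume $D_i \to D$ and $\nu_i \to \nu$. Since $\kappa_n \to 0$, we have $\nu(\{0\}) = 0$. So \eqref{eq:noescape} holds. From now on, $D$, $p$, $\nu$ and $H$ refer to these coordinates.

We have $H \ne \R^d$. Otherwise $\{p = 0\} = \{0\}$, and the $D_i$ are uniformly bounded for large $i$. Then $\nu$ has mean zero and affinely spans $\R^d$, so $V(\nu_i)/\vol(D_i)$ is bounded away from zero. But this ratio is affine-invariant and tends to zero.

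The closed convex cone $\{p = 0\}$ lies in the nonnegative orthant, so its intersection with $\{\sum_k u_k = 1\}$ is compact and convex. This intersection is disjoint from $H$. By separation, there is a linear functional $a \ne 0$ that vanishes on $H$ and is positive on $\{p = 0\} \setminus \{0\}$. For any linear functionals $a_i \to a$,
\begin{equation}
\text{the sets } D_i \cap \{a_i \le 0\} \text{ are uniformly bounded for large } i.
\label{eq:onesided}
\end{equation}
Indeed, an unbounded sequence in these sets would have a limiting direction $v$ with $p(v) = 0$ and $a(v) \le 0$. Write $a^- = \max(-a, 0)$. Since $\nu_i$ has mean zero and $a = 0$ on the support of $\nu$, \eqref{eq:onesided} gives
$\nu_i(|a|) = 2\nu_i(a^-) \to 0$.

Let $\mathcal L$ be the space of linear functionals that vanish on $H^\perp$. Choose $a_i \in a + \mathcal L$ to minimize $w_i = \nu_i(|a_i|)$. Then $w_i > 0$, because $a \notin \mathcal L$ and the archive spans, and $w_i \to 0$. Also $\nu_i(|a_i - a|) \to 0$. Since $\nu(|g|) > 0$ for every nonzero $g \in \mathcal L$, it follows that $a_i \to a$.

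\medskip
\noindent\emph{Step 3: the thickness is carried by outliers.}
Let $\Pi$ be the orthogonal projection onto $\ker a$. For large $i$, use the magnified coordinates
\[
(y, z) = (\Pi u, \ a_i(u)/w_i) \in \ker a \times \R.
\]
The point with coordinates $(y, z)$ tends to $u = y$, so the gauges converge to $(y, z) \mapsto p(y)$. First moments remain bounded, and we may assume that the empirical measures converge to some $\nu'$. Its first marginal is $\nu$, so $\nu'(\{0\}) = 0$.

The limiting gauge vanishes at $(0, 1)$. By Step 1, the span of the support of $\nu'$ does not contain $(0, 1)$. This span projects onto $H$, so it is the graph over $H$ of some $g \in \mathcal L$. Hence $(a_i - w_i g)/w_i \to 0$ in $\nu_i$-probability. By minimality, $\nu_i(|a_i - w_i g|) \ge w_i$. Replace $a_i$ by $a_i - w_i g$, and redefine $w_i = \nu_i(|a_i|)$. We still have $a_i \to a$, and now
\begin{equation}
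a_i/w_i \to 0 \quad \text{in } \nu_i\text{-probability}.
\label{eq:outliers}
\end{equation}

\medskip
\noindent\emph{Step 4: a step along an outlier has a lasting effect.}
Return to the local coordinates, and let
\[
O = \{j \le n : a_i(X_j) \le -w_i/4\}, \qquad \beta_j = \frac{|a_i(X_j)|}{nw_i} \le 1.
\]
By \eqref{eq:outliers}, $|O|/n \to 0$, so $\E\sigma \to 1$ for each fixed $N$. Since $\nu_i(a_i^-) = w_i/2$, we have $\sum_{j \in O} \beta_j \ge 1/4$. By \eqref{eq:onesided}, the points $X_j$ with $j \in O$ are uniformly bounded.

On the event $\{I_n = j\}$ with $j \in O$, Lemma~\ref{lemma:volume} gives
\[
\frac{A_{n+N}}{A_n} \ge 1 + \beta_j G, \qquad G = \sum_{k=1}^N \frac{|a_i(X_{n+k})|}{|a_i(X_j)|}.
\]
By concavity, $\log(1 + \beta_j G) \ge \beta_j \log(1 + G)$. Therefore
\begin{equation}
n\E\Gamma \ge \frac14 \min_{j \in O} \E\left[ i \wedge \log(1 + G) \mid I_n = j \right].
\label{eq:minimum}
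\end{equation}
It suffices to find $N$ for which the minimum exceeds $5b$ for all large $i$.

Fix $L$ with $\frac12 \log(1 + L/4) > 5b$. Given $I_n = j$, we have $X_{n+1} = x_i + tX_j$, with $t$ uniform on an interval. If this interval has length at least $L$, then $G \ge L/4$ with probability at least $1/2$ by Lemma~\ref{lemma:ch}(a), which is enough.

Suppose its length is less than $L$. By centrality it contains $[0, 1/8]$. So with probability at least $1/(16L)$,
\begin{equation}
t \in [0, 1/8] \qquad \text{and} \qquad |a_i(X_{n+1})| \ge |a_i(X_j)|/32.
\label{eq:landing}
\end{equation}
On this event $X_{n+1}$ is uniformly bounded and $p_i(X_{n+1}) \le 7/8$. We claim that, for fixed $N$ and given any such $j$ and $X_{n+1}$, the probability of $\{G \ge N/64\}$ tends to one uniformly.

It is enough to consider a sequence of choices for which $X_{n+1}$ converges. The limit lies in $D$, so Lemma~\ref{lemma:comparison} applies to the extended archives. By \eqref{eq:noescape}, the frozen chain never reaches $\infty$. Hence, for $1 \le k < N$,
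\[
a_i(X_{n+k+1}) - a_i(X_{n+k}) = t_k \left[ a_i(X_{I_{n+k}}) - a_i(M_{n+k}) \right]
\]
with step parameters $t_k$ that are bounded in probability. Divide by $|a_i(X_j)|$, which is at least $w_i/4$. The first term in brackets then tends to zero in probability by \eqref{eq:outliers}. On $\{G < N\}$ the second is at most $N/n$ in absolute value, because $a_i(M_n) = 0$. Thus, with probability tending to one, either $G \ge N$ or every term of $G$ is at least $1/64$. This proves the claim.

In this case the conditional expectation in \eqref{eq:minimum} is at least $(1 - o(1)) \log(1 + N/64)/(16L)$, which exceeds $5b$ when $N$ is large. So \eqref{eq:growth} holds for large $i$, a contradiction.
\end{proof}

These lemmas together rule out collapse.

\begin{proposition}
\label{proposition:nocollapse}
Almost surely, $\limsup_{n \to \infty} V(\mu_n) > 0$.
\end{proposition}

\begin{proof}
Take $b > (d + 1)/c_d$ in Lemma~\ref{lemma:growth}, and call a time active if the hypotheses of that lemma hold. At an active time, use the first of the finitely many pairs $(N, O)$ that satisfies \eqref{eq:growth}. Let $\tau_1$ be the first active time and $\sigma_1$ its window length. Inductively, let $\tau_{k+1}$ be the first active time at or after $\tau_k + \sigma_k$. These windows are disjoint and contain every active time.

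Put $\Gamma_k = N_0 \wedge \log(A_{\tau_k + \sigma_k}/A_{\tau_k})$, with $\Gamma_k = \sigma_k/\tau_k = 0$ if $\tau_k = \infty$. Then $\E[\Gamma_k \mid \H_{\tau_k}] \ge b\,\E[\sigma_k/\tau_k \mid \H_{\tau_k}]$. Apply \eqref{eq:martingale} to both sequences and then use \eqref{eq:budget}:
\begin{align*}
\sum_{j \le n, \ j \text{ active}} \frac1j
\le \sum_{\tau_k \le n} \frac{\sigma_k}{\tau_k}
&\le \frac{1 + o(1)}{b} \sum_{\tau_k \le n} \Gamma_k + O(1) \\
&\le \frac{d + 1 + o(1)}{b} \log n.
\end{align*}
If $V(\mu_n) \to 0$, then every sufficiently late central time is active by Lemma~\ref{lemma:atoms}. This contradicts Lemma~\ref{lemma:central}.
\end{proof}

It remains to show that a nondegenerate archive is followed by uniform samples. We use occupation measures, in the manner of \citet{kurtz1992}. The additional issue is to exclude mass on the boundary, where the kernels are not continuous.

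\begin{lemma}
\label{lemma:equilibrium}
The following holds almost surely. Whenever $n_i \to \infty$ and $\mu_{n_i} \to \mu$ weakly with $V(\mu) > 0$, we have, for every $t \ge 1$,
\[
\mu_{\lfloor tn_i \rfloor} \to \frac{\mu + (t - 1)\pi}{t}.
\]
\end{lemma}

\begin{proof}
Work on the event that $\kappa_n \to 0$ and
\begin{equation}
\frac1n \sum_{n_0 \le j < n} \left[ f(X_{j+1}) - \P_{\mu_j} f(X_j) \right] \to 0 \qquad \text{for all } f \in C(\bar K).
\label{eq:invariance}
\end{equation}
It has probability one by the martingale strong law and the separability of $C(\bar K)$. Fix $T > 1$. Along a further subsequence,
\[
\frac{1}{n_i} \sum_{n_i \le j < Tn_i} \delta_{(j/n_i, X_j)} \to dt \, \nu_t(dx)
\]
weakly on $[1, T] \times \bar K$, for some probability measures $\nu_t$. If $j_i/n_i \to t$, then
\[
\mu_{j_i} \to \mu^t := \frac1t \left( \mu + \int_1^t \nu_s \, ds \right).
\]
It suffices to prove that $\nu_t = \pi$ for almost every $t$.

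Each $\mu^t$ affinely spans $\R^d$, so its mean $m^t$ lies in $K$. By continuity there is an $r > 0$ such that every $m^t$ is at distance more than $8r$ from $\partial K$. Since $\kappa_n \to 0$, we have $\mu^t(\{m^t\}) = 0$. Let $C$ be the compact set of points of $K$ at distance at least $3r$ from $\partial K$, and let $U(x)$ be the open ball of radius $r$ around $x$.

Suppose $(j_i/n_i, X_{j_i}) \to (t, x)$ and $f \in C(\bar K)$. If $x \in K$, then Lemma~\ref{lemma:comparison} gives
\begin{equation}
\P_{\mu_{j_i}} f(X_{j_i}) \to \P_{\mu^t} f(x).
\label{eq:interior}
\end{equation}
If $x \in \partial K$ and $f \ge 1_C$, then Lemma~\ref{lemma:ch}(c) gives
\[
\liminf_i \P_{\mu_{j_i}} f(X_{j_i}) \ge \tfrac12 \mu^t(U(x)).
\]
For $f \ge 1_C$, combine these limits with \eqref{eq:invariance}, using Skorokhod's representation and Fatou's lemma, to obtain
\[
\int_1^T \nu_t(f) \, dt \ge \int_1^T \left[ \int_K \P_{\mu^t} f \, d\nu_t + \frac12 \int_{\partial K} \mu^t(U(x)) \, \nu_t(dx) \right] dt.
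\]
Let $f$ increase to $1_K$. The left side and the first term on the right have the same limit, so the boundary term is zero.

Let $E \subseteq \partial K$ be a Borel set of diameter less than $r$, and put $h(t) = \int_1^t \nu_s(E) ds$. For $x \in E$ we have $\mu^t(U(x)) \ge h(t)/T$. Hence $\int_1^T h h' dt = 0$, and so $h(T) = 0$. Finitely many such sets cover $\partial K$, so $\nu_t(K) = 1$ for almost every $t$.

Now \eqref{eq:invariance} and \eqref{eq:interior}, applied on subintervals of $[1, T]$, show that $\nu_t \P_{\mu^t} = \nu_t$ for almost every $t$. By Lemma~\ref{lemma:frozen}, the only invariant probability measure of $\P_{\mu^t}$ on $K$ is $\pi$.
\end{proof}

We can now complete the proof of the theorem.

\begin{proof}[Proof of Theorem~\ref{theorem:weak}]
Let $e_n = \W(\mu_n, \pi)$. Proposition~\ref{proposition:nocollapse} and Lemma~\ref{lemma:equilibrium} give $\liminf_n e_n = 0$ almost surely. Suppose $\limsup_n e_n > 0$. Choose $\eta > 0$ so that $e_n > 2\eta$ infinitely often and $V(\mu) > 0$ whenever $\W(\mu, \pi) \le \eta$. There are then times $n_i < n_i'$ tending to infinity such that
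\[
e_{n_i} \le \eta, \qquad e_n > \eta \ \text{ for } n_i < n \le n_i', \qquad e_{n_i'} > 2\eta.
\]
Since $|e_{n'} - e_n| \le \diam(K)(n' - n)/n$ for $n' \ge n$, we have $n_i' \ge tn_i$ with $t = 1 + \eta/\diam(K)$. Pass to a subsequence along which $\mu_{n_i}$ converges. Lemma~\ref{lemma:equilibrium} gives $\limsup_i e_{\lfloor tn_i \rfloor} \le \eta/t < \eta$, a contradiction. Thus $e_n \to 0$ almost surely.

We turn to the marginal distributions. The measure $\pi$ dominates a multiple of the uniform law on a ball around its mean. Hence $\P_\pi$ dominates a multiple of the isotropic hit-and-run kernel, whose density is bounded below on $K \times K$ \citep{smith1984}. So there is an $\alpha > 0$ with
\[
\sup_{x \in K} \norm{\P_\pi^k(x, \cdot) - \pi}_{\mathrm{TV}} \le (1 - \alpha)^k.
\]
For every small $r > 0$, measures close enough to $\pi$ give uniformly positive mass to all balls of radius $r$ centered in $K$. By Lemma~\ref{lemma:ch}(c), there are therefore a compact set $C \subset K$ and a constant $c > 0$ such that $\P_{\mu_n}(x, C) \ge c$ for all $x \in K$ whenever $e_n$ is small enough.

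Fix $N$ and $f \in C(\bar K)$ with $|f| \le 1$. Start from any sequence of archives with lengths $n \to \infty$ and empirical measures tending to $\pi$. The empirical measure moves by $O(N/n)$ during the next $2N$ steps. So for large $n$, the process enters $C$ within $N$ steps, except with probability at most $(1 - c)^N$. After it enters, Lemma~\ref{lemma:comparison} compares it with $\P_\pi$, uniformly over the entry point by compactness. Therefore, almost surely,
\[
\limsup_{n \to \infty} \left| \E[f(X_{n + 2N}) \mid \H_n] - \pi(f) \right| \le 2(1 - c)^N + 2(1 - \alpha)^N.
\]
Take expectations using the reverse Fatou lemma, and let $N \to \infty$.
\end{proof}

\section{A strong law of large numbers}
\label{section:lln}

Theorem~\ref{theorem:weak} covers continuous functions. A single ACHR step is singular, but $d$ steps together have a smoothing effect, and this removes the continuity requirement.

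\begin{theorem}
\label{theorem:strong}
Under the assumptions of Theorem~\ref{theorem:weak}, for every bounded Borel function $f$ on $K$,
\[
\lim_{n \to \infty} \frac1n \sum_{j=1}^n f(X_j) = \pi(f) \quad \text{almost surely}.
\]
Moreover, the law of $X_n$ converges to $\pi$ in total variation.
\end{theorem}

\begin{proof}
Consider archives with lengths $n_i \to \infty$, empirical measures tending to $\pi$, and last points tending to $x \in K$. We first show that the law of $X_{n_i + d}$ tends to $\P_\pi^d(x, \cdot)$ in total variation.

As in Lemma~\ref{lemma:comparison}, couple the $d$ selected points so that they converge to independent $z_1, \ldots, z_d \sim \pi$, and condition on these points. With $m$ the mean of $\pi$, the vectors $z_k - m$ are almost surely a basis. Let $t = (t_1, \ldots, t_d)$ be the multiples of the directions by which the process moves. The density of $t$ is a product of reciprocal lengths of intervals. It converges pointwise on the open support of the corresponding density for the frozen chain, and hence in $L^1$ by Scheff\'e's lemma. The map $t \mapsto X_{n_i + d}$ is polynomial and converges in $C^1$ on bounded sets to the invertible affine map $t \mapsto x + \sum_k t_k(z_k - m)$. It is eventually a diffeomorphism on any fixed ball, so a change of variables shows that the image laws converge in total variation. Averaging over the selected points proves the claim. The same argument shows that $x \mapsto \P_\pi^d(x, \cdot)$ is continuous in total variation on $K$.

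Let $\e_n$ be the total variation distance between the conditional law of $X_{n+d}$ given $\H_n$ and $\P_\pi^d(X_n, \cdot)$. By Theorem~\ref{theorem:weak} and the preceding paragraph, $\e_n 1_C(X_n) \to 0$ almost surely for every compact $C \subset K$. Theorem~\ref{theorem:weak} also shows that $\limsup_n \mu_n(K \setminus C)$ and $\limsup_n \Prob(X_n \notin C)$ can be made arbitrarily small. Hence
\[
\frac1n \sum_{n_0 \le j \le n} \e_j \to 0 \ \text{ almost surely}, \qquad \E\e_n \to 0.
\]

The differences $f(X_{j+d}) - \E[f(X_{j+d}) \mid \H_j]$ form $d$ interleaved sequences of bounded martingale differences, so their average tends to zero. It follows that $\mu_n(f) - \mu_n(\P_\pi^d f) \to 0$ almost surely. The function $\P_\pi^d f$ is bounded and continuous on $K$, so $\mu_n(\P_\pi^d f) \to \pi(\P_\pi^d f) = \pi(f)$.

Finally, the law of $X_{n+d}$ is within $\E\e_n$ of $\E[\P_\pi^d(X_n, \cdot)]$ in total variation. The latter tends to $\pi\P_\pi^d = \pi$ in total variation, by the weak convergence of $X_n$, Skorokhod's representation and the continuity established above.
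\end{proof}

\section{Application: directions from the warm-up points only}
\label{section:warmup}

Fix points $z_1, \ldots, z_L$ that affinely span $\R^d$, and initial values $X_{n_0} \in K$ and $M_{n_0} \in \bar K$. In this section, $I_n$ is uniform on $\{1, \ldots, L\}$ and
\begin{equation}
X_{n+1} \sim \P_{z_{I_n} - M_n}(X_n, \cdot), \qquad M_{n+1} = \frac{nM_n + X_{n+1}}{n + 1},
\label{eq:variant}
\end{equation}
where $\P_0$ is the identity. The directions can no longer become flat, but the escape from corners in Lemma~\ref{lemma:ch}(c) is lost. In its place we use the fact that Lebesgue measure is invariant for the pair consisting of the state and its running sum. An invariant product measure for a process augmented with its running statistics also underlies the analysis of self-repelling diffusions by \citet{bg2017}.

We need one published estimate. Suppose a convex body contains a coordinate cube of side $r$ and lies in one of side $R$. \citet{nrs2023} prove that coordinate hit-and-run, started with density at most $S$ relative to the uniform distribution, is within $\e$ of it in total variation after $C \log(S/\e)$ steps, where $C$ depends only on $d$ and $R/r$. The transition operator is positive semidefinite and bounded functions are dense in $L^2$. By the spectral theorem, it therefore has a spectral gap bounded below in terms of $d$ and $R/r$.

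By compactness, for every $m \in \bar K$ some $d$ of the vectors $z_l - m$ form a basis whose absolute determinant is bounded away from zero, uniformly in $m$. Using this basis as coordinates gives a constant $C$ such that
\begin{equation}
\Var_\pi(h) \le C \sum_{l=1}^L \norm{h - \P_{z_l - m} h}_{L^2(\pi)}^2 \qquad \text{for all } m \in \bar K, \ h \in L^2(\pi).
\label{eq:poincare}
\end{equation}

\begin{theorem}
\label{theorem:variant}
For the process \eqref{eq:variant} and every bounded Borel function $f$ on $K$,
\[
\lim_{n \to \infty} \frac1n \sum_{j = n_0}^n f(X_j) = \pi(f) \quad \text{almost surely}.
\]
\end{theorem}

\begin{proof}
Assume $|f| \le 1$ and $\pi(f) = 0$. Put $W_n = nM_n$ and $\lambda = \pi \otimes \mathrm{Leb}$. A step of the Markov chain $(X_n, W_n)$ first applies a $\pi$-reversible kernel to $x$, and then applies the shear $(x, w) \mapsto (x, w + x)$. Both operations preserve $\lambda$. So a bound on the density with respect to $\lambda$ is preserved as well.

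We first reduce to a bounded density. Given the state at a large time $n$, choose a basis as above. With probability $L^{-2d}$, the next $2d$ indices run through that basis twice. On this event the step parameters $t \in \R^{2d}$ have a density, and $(X_{n+2d}, W_{n+2d})$ is a polynomial function of $t$. At $t = 0$, its derivative with respect to $t_k$ is $(\theta_k, (2d - k + 1)\theta_k)$, where $\theta_k$ is within $O(1/n)$ of the corresponding basis vector. These $2d$ vectors are independent for large $n$, uniformly in the state. The Jacobian is thus a nonzero polynomial, and the resulting law is absolutely continuous.

It follows that the singular part of the law of $(X_n, W_n)$ has mass tending to zero. Hence, at a sufficiently large time, all but an arbitrarily small part of this law has a bounded density. It suffices to prove the theorem when the law at some time $n_1$ has a density bounded by a constant $S$. Constants below may depend on $S$.

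Let $g_j \le S$ be any subprobability density at time $j \ge n_1$ supported in $K \times j\bar K$, and let $g_k$ be its evolution. Write $\Ent(g) = \int g \log g \, d\lambda$, and let $\P_l$ denote $\P_{z_l - w/k}$ acting on the $x$ variable. Each $\P_l$ is a conditional expectation. Therefore
\[
\Ent(g) - \Ent(\P_l g) = \int g \log\frac{g}{\P_l g} \, d\lambda
\ge \norm{\sqrt g - \sqrt{\P_l g}}_{L^2(\lambda)}^2
\ge \norm{\sqrt g - \P_l \sqrt g}_{L^2(\lambda)}^2.
\]
The entropy is convex and is unchanged by the shear, so \eqref{eq:poincare} gives
\[
\int \Var_\pi\left( \sqrt{g_k(\cdot, w)} \right) dw \le C \left[ \Ent(g_k) - \Ent(g_{k+1}) \right].
\]
Let $\bar h(w) = \int \sqrt{g_k(x, w)} \, \pi(dx)$. Since $\pi(f) = 0$, the Cauchy--Schwarz inequality gives
\[
\left| \int f g_k \, d\lambda \right| = \left| \int f (g_k - \bar h^2) \, d\lambda \right| \le 2 \norm{\sqrt{g_k} - \bar h}_{L^2(\lambda)}.
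\]
The density $g_k$ is supported on a set of $\lambda$-measure $k^d \vol(K)$, so Jensen's inequality gives $\Ent(g_k) \ge -d \log k - C$. Also $\Ent(g_j) \le C$. Summing the last two displays yields
\[
\sum_{k=j}^n \left( \int f g_k \, d\lambda \right)^2 \le C \log n,
\]
uniformly in $j \le n$.

Take $g_j$ to be the density of $(X_j, W_j)$ multiplied by the positive or the negative part of $f(x)$. By the Markov property and Cauchy--Schwarz,
\[
\sum_{k=j}^n \left| \E[f(X_j) f(X_k)] \right| \le C \sqrt{n \log n}.
\]
Thus $n^{-1} \sum_{j=n_1}^n f(X_j)$ has second moment at most $C\sqrt{(\log n)/n}$. This is summable along $n = i^3$, so the average tends to zero almost surely along that sequence. Since $f$ is bounded and $(i+1)^3/i^3 \to 1$, the full sequence converges.
\end{proof}

\section{Concluding remarks}
\label{section:conclusion}

ACHR, as defined by \citet{ks1998}, has the same qualitative guarantees as ordinary hit-and-run: its marginals converge in total variation and its averages converge almost surely. In particular, the artificial center converges to the centroid. Regularizing the directions and stopping the adaptation are both unnecessary for these conclusions. For the variant of Section~\ref{section:warmup} we have proved the strong law, but not convergence of the marginals.

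The results are asymptotic. Lemma~\ref{lemma:growth} is proved by compactness and gives no useful bound on the time needed to recover from a poor warm-up. Our theorems are therefore compatible with the slow convergence seen on ill-conditioned polytopes in numerical studies \citep{dmp2015, chrr2017}. A quantitative form of that lemma would be a first step toward deciding whether ACHR can round a convex set in polynomial time. Nonuniform targets, unbounded sets, and implementations that discard earlier samples also remain to be treated.

\end{document}
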